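# Proof of a persistence discontinuity in disordered long-range contact processes in any dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the contact process on $\mathbb Z^d$ with creation rates $\lambda r^{-\alpha}$ and independent random annihilation rates. Renormalization and simulations in one and two dimensions indicate that its limiting persistence jumps at the critical point. We prove this for the process itself, for every $d\ge1$ and every $\alpha>d$, for a class of disorder distributions. In this class the bulk of the distribution is arbitrary, while the tail of the site lifetimes is $t^{-d/\alpha}(\ln t)^{-2}$ up to a doubly logarithmic factor. The result includes the dimensions and exponents for which no jump had been predicted, and it implies that the critical process dies out. For general disorder, we prove a nearly optimal moment condition for the existence of a persistent phase.

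## 1. Introduction

Persistence, the probability that a local variable keeps its initial state up to time $t$, depends on the whole history of a process and is rarely known exactly [1]. In the contact process it is the probability that an initially empty site has never been occupied. With short-range interactions, its long-time limit is found to vanish at the critical point, both without [2] and with quenched disorder [3].

The behavior changes when disorder is combined with creation rates decaying as $r^{-\alpha}$ [4]. Using the strong-disorder renormalization group (SDRG) and simulations in one dimension, Juhász [5] found that the persistence stays positive at the critical point and therefore jumps. Later work obtained a square-root approach to the critical value within the SDRG [6], and numerical evidence for the jump in two dimensions [7]. In [5,7] the jump is anticipated for $d<4$ and $\alpha>3d/2$. All of these findings rest on numerical data or on renormalization at a finite-disorder fixed point, where the approximations are not controlled.

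Rigorous work has addressed other questions. Survival and extinction are known in suitable short-range random environments [8,9], and extinction on a long-range percolation graph [10]. The critical point has been treated for homogeneous rates [11,12] and for an environment that evolves in time [13]. We know of no proof of a persistence jump for any distribution of quenched rates.

Here we give such a proof, in all dimensions and for all $\alpha>d$. It requires a prescribed tail of very small annihilation rates, whose weight may be arbitrarily small. We do not settle the case of rates bounded away from zero, which includes the purely diluted lattice simulated in [5].

Several ingredients have precedents. Comparison with a reversible process in which only leaves recover comes from work on trees [14,15]. Fractional moments are used as in localization theory [16], and random hierarchical metrics as in [17]. Our quadratic recursion and moment condition are analogous to those of the Derrida–Retaux model [18,19]. Bounding a quantity at criticality by showing that it would otherwise run away under renormalization is an idea from long-range percolation [20,21].

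Section 2 defines the model and states the results. Section 3 collects estimates for a permanently occupied site, and section 4 treats small $\lambda$. Section 5 derives bounds at the critical point from the effects of rare sites. These are used in section 6 to prove the discontinuity, and section 7 discusses the outcome.

## 2. The model and its persistence

An occupied site $x\in\mathbb Z^d$ becomes empty at rate $\mu_x=1/T_x$. It creates a particle at $y\neq x$ at rate $\lambda_{xy}=\lambda|x-y|^{-\alpha}$, where $\alpha>d$. The lifetimes $T_x\in[0,\infty)$ are independent copies of a variable $T$ that is not identically zero, and $T_x=0$ denotes a removed site. We put
$$s=d/\alpha\in(0,1),\qquad \Lambda=\sum_{y\ne0}\lambda_{0y}.$$
The symbols $\mathbf P,\mathbf E$ refer to the dynamics in a fixed sample, while Prob and the overline refer to the disorder. Positive constants $c,C$ may change from line to line.

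We use the graphical representation [22], with Poisson arrows $x\to y$ of rate $\lambda_{xy}$ and annihilation marks of rate $\mu_x$. A *path* runs forward in time along sites and arrows, avoiding marks and removed sites. The occupied set is $\xi_t$, and a superscript on $\mathbf P$ or $\mathbf E$ gives the initial state. A site is *hit* when an arrow from an occupied site points to it. The following facts are standard.

- The process is monotone in $\lambda$, the lifetimes, the initial state and the spatial domain.
- The representation is invariant under time reversal, so $p_t(x,y)=\mathbf P^x(y\in\xi_t)$ is symmetric.
- Events expressing the absence of paths are positively correlated (Harris inequality).
- From a finite set, only finitely many sites are reached in finite time.

The persistence $P_0(t)$ is the probability that the origin is not hit up to time $t$, when all other sites start occupied. It does not depend on $T_0$. The critical point $\lambda_c$ is the infimum of those $\lambda$ for which the process started from some single site survives with positive probability. By ergodicity, $\lambda_c$ is non-random.

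**Theorem 1.** *If*
$$\overline{T^s\ln(2+T)}<\infty,\tag{1}$$
*then $P_0(\infty)>0$ almost surely for all sufficiently small $\lambda$, and $\lambda_c>0$.*

**Theorem 2.** *Assume (1), and assume that for some $b<1+s/6$ and all large $t$,*
$$c\,(\ln\ln t)^{-b}\le t^s(\ln t)^2\,{\rm Prob}(T>t)\le C.\tag{2}$$
*Then $0<\lambda_c<\infty$ and, almost surely,*
$$P_0(\infty)>0\ \text{ for }\lambda\le\lambda_c,\qquad P_0(\infty)=0\ \text{ for }\lambda>\lambda_c .$$
*The average $\overline{P_0(\infty)}$ is continuous on $[0,\lambda_c]$, so its only discontinuity is a jump at $\lambda_c$. The critical process started from one site dies out.*

Conditions (1) and (2) together force $b>1$. Both hold whenever
$${\rm Prob}(T>t)\simeq {\rm const}\cdot t^{-s}(\ln t)^{-2}(\ln\ln t)^{-b},\qquad 1<b<1+s/6 .$$
Any bounded or diluted disorder is brought into this class by changing an arbitrarily small fraction of the sites. Apart from the doubly logarithmic factor, this tail is the density of clusters with lifetime above $t$ on the critical SDRG trajectory in one dimension [5,6].

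## 3. The cloud of a permanently occupied site

All definitions in this section may be made in any domain $V\subseteq\mathbb Z^d$. Keep $y$ permanently occupied and start with all other sites empty. We call the set $\eta^y_t$ of other occupied sites the *cloud* of $y$, and put $m_y(t)=\mathbf E|\eta_t^y|$. The cloud is stochastically increasing in $t$. Time reversal gives
$$P_y(t)=\mathbf P(\eta^y_t=\emptyset),\qquad \mathbf P(z\in\eta^y_t)=\mathbf P^z(y\text{ is hit by time }t).$$
The first identity is the return-probability representation of [3].

Let $q_y(t)$ be the probability that no path leaves $y$ during $[-t,0]$ and first returns during $[0,t]$. Equivalently,
$$q_y(t)=\mathbf P(\eta\cap\eta'=\emptyset)$$
for two independent copies $\eta,\eta'$ of $\eta_t^y$. It decreases with $t$ and $V$. None of $P_y,m_y,q_y$ depends on $T_y$. For $T_y>0$, we also write
$$\rho_y(t)=\mathbf P^y(\xi_t\ne\emptyset),\qquad G_y(t)=\int_0^tp_v(y,y)\,dv .$$

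If $X\ge0$ satisfies $\mathbf P(X>l+l')\le\mathbf P(X>l)\mathbf P(X>l')$, then summing a geometric series gives
$$\mathbf P(X\le l)\le l/\mathbf EX.\tag{3}$$

**Lemma 1.** *We have*
$$q_y(t)\le16^{m_y(t)}P_y(t),\tag{4}$$
$$\rho_y(t)\int_0^tP_y(v)\,dv\le T_y,\tag{5}$$
$$m_y(t)\,G_y(t)\le\int_0^{2t}\mathbf E^y|\xi_v|\,dv.\tag{6}$$

*Proof.* Let $m=m_y(t)$ and $S=\{z:\mathbf P(z\in\eta)>1/2\}$, so that $|S|\le2m$. If $\eta\cap\eta'=\emptyset$, then for some $A\subseteq S$ the set $\eta$ misses $A$ and $\eta'$ misses $S\setminus A$. Summing over $A$ and using the Harris inequality gives $q_y(t)\le4^m\mathbf P(\eta\cap S=\emptyset)$. The same inequality, with $1-x\ge4^{-x}$ on $[0,1/2]$, gives $P_y(t)\ge4^{-m}\mathbf P(\eta\cap S=\emptyset)$. This proves (4).

Let $L$ be the time in $[0,t]$ during which the cloud is empty. By the strong Markov property, (3) applies to $L$. The marks at $y$ are independent of the cloud, and a mark that arrives while the cloud is empty kills the process started from $y$. With an independent unit exponential variable $\mathcal E$, we thus have $\rho_y(t)\le\mathbf P(L\le T_y\mathcal E)\le T_y/\mathbf EL$. This is (5).

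Finally, $\int_0^{2t}p_v(z,y)\,dv\ge\mathbf P^z(y\text{ is hit by time }t)\,G_y(t)$. Sum over $z$ and use symmetry to obtain (6). ∎

Since $P_0$ is non-increasing, (5) gives $\rho_0(t)P_0(t)\le T_0/t$. Survival from one site implies survival from every non-removed site, and $P_0$ is independent of $T_0$. Hence, for any disorder,
$$\text{survival implies } P_0(\infty)=0\text{ almost surely.}\tag{7}$$

For $x\ne y$, let $h$ be the first time at which $x$ is hit when $y$ is kept occupied. Define
$$\theta_{xy}=\mathbf Eh,\qquad R_{xy}=1+\int_0^{\theta_{xy}}q_y(v)\,dv .$$
By time reversal, the law of $h$ is symmetric in $x$ and $y$. Moreover, $\theta_{xy}\le1/\lambda_{xy}$, inequality (3) applies to $h$, and $R_{xy}$ does not depend on $T_y$.

**Lemma 2.** *If $T_y\ge\theta_{xy}$ and $t\ge T_y^2$, then*
$$q_x(t)\le4e\,R_{xy}/T_y.\tag{8}$$
*For any $T_y>0$ and $w>0$,*
$$\mathbf P^y(x\text{ is never hit})\le\Big(q_y(w)+\frac w{T_y}\Big)\Big(1+\frac1{\lambda_{xy}T_y}\Big).\tag{9}$$

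*Proof.* Follow the process from $y$ in rounds. A round *succeeds* if $x$ is hit before the first mark at $y$. Otherwise we wait at most a time $w$ after this mark for $y$ to be hit again. If it is hit, we discard all other particles and begin a new round. If it is not, the round *fails* and we stop.

A round succeeds with probability at least $\lambda_{xy}T_y/(1+\lambda_{xy}T_y)$. It fails with probability at most $q_y(w)+w/T_y$. This gives (9).

For (8), take $w=\theta=\theta_{xy}$. A round succeeds with probability $\mathbf Ee^{-h/T_y}\ge1/e$, so the mean number of rounds is at most $e$. The mean duration of a round is at most $2\theta$.

Given that the mark occurs at time $v$, failure has probability at most $q_y(v)$ if $v\le\theta$. If $v>\theta$, it has probability at most $\mathbf P(h>v-\theta)\,q_y(\theta)$, by the independence of disjoint time intervals. A round therefore fails with probability at most $2T_y^{-1}\int_0^\theta q_y$. Applying Markov's inequality to the total duration, we get
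$$\mathbf P(y\notin\eta^x_t)\le\frac{2e}{T_y}\int_0^\theta q_y+\frac{2e\theta}t\le\frac{2eR_{xy}}{T_y}.$$
It remains to note that $q_x(t)\le2\,\mathbf P(y\notin\eta_t^x)$. ∎

## 4. Persistence at small creation rates

In this section we prove Theorem 1.

### 4.1 Comparison with a sum over trees

In a finite domain $V\ni0$, consider a process whose states are trees rooted at $0$. An arrow from a tree vertex to a non-removed site outside the tree attaches that site as a child. A mark deletes a non-root vertex only if it is a leaf. This tree always contains the cloud of the origin. The tree process is reversible, with weights $\prod_{\rm edges}\lambda_{xy}\prod_{x\ne0}T_x$. If $Z_V$ is the sum of these weights, then $P_0(\infty)\ge1/Z_V$ in the domain $V$.

Passing to infinite volume at fixed $t$ gives $P_0(\infty)\ge1/\sup_VZ_V$ on $\mathbb Z^d$. By monotone convergence and (7), it suffices to bound $\overline{\ln Z_V}$ uniformly in $V$.

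Take nested partitions of $\mathbb Z^d$ into cubes of side $2^n$, with uniformly random shifts. Let $\Delta(x,y)$ be the side of the smallest cube containing both points. The event $\Delta(x,y)>2^n$ has probability at most $C|x-y|2^{-n}$. Thus the mean of $\ln\Delta(x,y)$ is at most $\ln|x-y|+C$.

The function $\ln Z_V$ is convex and increasing in the variables $\ln\lambda_{xy}$. By Jensen's inequality, we may therefore replace $\lambda_{xy}$ by $\lambda'\Delta(x,y)^{-\alpha}$, with $\lambda'=C\lambda$, provided our bound is uniform in the partitions. The distance $\Delta$ is an ultrametric, and for $\sigma\in(s,1]$,
$$\sum_{y\ne x}\Delta(x,y)^{-\alpha\sigma}\le\frac{C}{\sigma-s}.\tag{10}$$

### 4.2 Elimination of lifetime scales

For $S\subseteq V$ and positive integers $n=(n_x)_{x\in S}$, define
$$W(S,n)=\sum_{\text{trees spanning }S}\ \prod_{{\rm edges}\ \{x,y\}}\frac{n_xn_y}{\Delta(x,y)^{\alpha}},\qquad F_{\sigma,g}(S)=\sum_nW(S,n)^\sigma\prod_{x\in S}\frac{g^{n_x-1}}{n_x^{3}}.$$
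At $g=0$, only the term with all $n_x=1$ remains.

**Lemma 3.** *For non-empty $S$, $s<\sigma\le1$, $z\ge0$ and $0<r\le1$,*
$$\sum_{B\subseteq V\setminus S}z^{|B|}F_{\sigma,g}(S\cup B)\le F_{\sigma,\,g+Cz/(\sigma-s)}(S),\tag{11}$$
$$F_{\sigma,g}(S)^r\le F_{r\sigma,\,g+8(1-r)}(S).\tag{12}$$

*Proof.* Let $y\notin S$. In a tree spanning $S\cup\{y\}$, contract the shortest edge $\{x,y\}$ at $y$. By ultrametricity, no edge becomes longer when its endpoint moves from $y$ to $x$. The original tree is recovered by specifying which edges at $x$ came from $y$. Hence
$$W(S\cup\{y\},n)\le\sum_{x\in S}n_xn_y\,\Delta(x,y)^{-\alpha}\,W(S,n'),$$
where $n'$ is obtained by adding $n_y$ to $n_x$.

Raise this to the power $\sigma$, using subadditivity and $(n_xn_y)^\sigma\le n_xn_y$. With (10) and $\sum_{i=1}^{n-1}i^{-2}(n-i)^{-2}\le C(n-1)n^{-3}$, we obtain
$$\sum_{y\notin S}F_{\sigma,g}(S\cup\{y\})\le\frac C{\sigma-s}\,\partial_gF_{\sigma,g}(S).$$
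This holds coefficient by coefficient in $g$, so it can be iterated. Summing the resulting Taylor series gives (11).

Inequality (12) follows from subadditivity, $n^3\le8^{n-1}$ and $g^r8^{1-r}\le g+8(1-r)$. ∎

Choose $\tau_0\ge e$ with ${\rm Prob}(T\le\tau_0)\ge1/2$, and let $\tau_j=\tau_0^{2^j}$. Put $I_0=[0,\tau_0]$ and $I_j=(\tau_{j-1},\tau_j]$. Let $X_j$ be independent variables, with $X_j$ distributed as $T\mathbf 1\{T\in I_j\}$ conditioned on $T\le\tau_j$. A telescoping product shows that $\max_jX_j$ has the law of $T$. We may thus replace $T$ at each site by $\sum_jX_j$. By monotone convergence, we may also keep only the terms $j<N$, as long as the bound is uniform in $N$.

Set
$$\sigma_j=s+2^{-j}\min(1-s,s/16),\qquad r_j=\sigma_{j+1}/\sigma_j,\qquad z_j=\overline{(\lambda'X_j)^{\sigma_j}}.$$
For $\lambda'\le1$ we have $z_j\le C\lambda^s\,\overline{T^s\mathbf 1\{T\in I_j\}}$. Define
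$$g_0=0,\qquad g_{j+1}=g_j+\frac{Cz_j}{\sigma_j-s}+8(1-r_j),$$
with $C$ from (11). The last terms add up to at most $1/2$. The middle terms add up to at most $C\lambda^s\overline{T^s\ln(2+T)}$. Hence all $g_j\le1$ for small $\lambda$.

At each site let $Y_j=\lambda'\sum_{j\le i<N}X_i$, and put
$$\mathcal Z_j=\sum_{S\ni0}F_{\sigma_j,g_j}(S)\prod_{x\in S\setminus\{0\}}Y_{j,x}^{\sigma_j}.$$
Then $Z_V^{\sigma_0}\le\mathcal Z_0$. Let $\langle\cdot\rangle_j$ be the average over the variables $X_j$ only, so that $\langle Y_j^{\sigma_j}\rangle_j\le z_j+Y_{j+1}^{\sigma_j}$. Expanding the product and applying (11), subadditivity and (12), we find $\langle\mathcal Z_j\rangle_j^{\,r_j}\le\mathcal Z_{j+1}$.

By Jensen's inequality, $\overline{\ln\mathcal Z_j}/\sigma_j$ is non-decreasing in $j$. Only $S=\{0\}$ contributes to $\mathcal Z_N$, so
$$\overline{\ln Z_V}\le s^{-1}\ln\sum_{n\ge1}n^{-3}.$$
This proves Theorem 1. ∎

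## 5. Effects of rare long-lived sites

In this section we use only (2). We take $\lambda\ge\lambda_1$ for a fixed $\lambda_1>0$, and constants may depend on $\lambda_1$ but not on $\lambda$.

Let $B_K$ be the ball of radius $e^K$ about the origin. With $q_y$ computed in $y+B_K$, define
$$Q_y(K)=\max\{q_y(e^K),e^{-K}\},\qquad D(K)=\overline{Q_0(K)^{-s}}.$$
Informally, $1/Q_y$ is the factor by which the surroundings prolong the life of a long-lived site. The function $D$ is non-decreasing and at least $1$. Below, $m=m_0(e^K)$ and $R_{0y}$ are computed in $B_K$ unless another domain is named.

### 5.1 A recursion between scales

**Lemma 4.** *There is a $K_*$ such that, for $K\ge K_*$ and $K'=K^{3/2}$,*
$$D(K')\ge c\,(\ln K)^{1-b}D(K)^2,\tag{13}$$
$$D(K')\ge c\,(\ln K)^{1-b}\,\overline{(1+m)^s},\tag{14}$$
$$D(K')\ge c\,K^{-1}(\ln K)^{-b}\sum_{y\in B_K\setminus\{0\}}\overline{R_{0y}^{-s}}.\tag{15}$$

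*Proof.* Call $y\ne0$ *special* if $T_y\ge\max\{|y|^{2\alpha},e^{12\alpha K}\}$. By (2), the expected number of special sites is at most $Ce^{-6dK}$.

Suppose that $y$ is special and $\ln T_y\le K'/2$. Then (8) applies with $x=0$ and $t=e^{K'}$, in any subdomain of $B_{K'}$ containing $0$ and $y$. We claim that
$$Q_0(K')^{-1}\ge c\,T_y\Gamma_y\tag{16}$$
for each of the following three choices of $\Gamma_y$. In each case $\Gamma_y\le C$, so the cutoff $e^{-K'}$ in $Q_0(K')$ is harmless.

(i) For $|y|\ge e^{3K}$, take $\Gamma_y=|y|^{-\alpha}/[Q_0(K)Q_y(K)]$. In the domain $V=\{0\}\cup(y+B_K)$,
$$R_{0y}\le1+e^K+Q_y(K)/\lambda_{0y}\le C|y|^\alpha Q_y(K).$$
Excursions from the origin in $V$ and in $B_K$ use disjoint families of arrows and marks. Therefore $q_0(e^{K'})$ in $B_{K'}$ is at most $Q_0(K)$ times its value in $V$. Now (8) gives (16).

(ii) For $|y|\ge e^{3K}$, take $\Gamma_y=|y|^{-\alpha}(1+m)$, and use the domain $B_K\cup\{y\}$. Each site of $B_K$ sends arrows to $y$ at rate at least $\lambda_1(2|y|)^{-\alpha}$. Since $e^K|B_K|\,|y|^{-\alpha}\le C$, the origin and its cloud hit $y$ by time $2e^K$ with probability at least $ce^K\Gamma_y$. By (3), $\theta_{0y}\le C/\Gamma_y$. Hence $R_{0y}\le C/\Gamma_y$ in this domain, and (8) again gives (16).

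(iii) For $y\in B_K\setminus\{0\}$, take $\Gamma_y=1/R_{0y}$. Then (16) is immediate from (8).

In all three cases $\Gamma_y$ is independent of $T_y$. As the sample varies, $\Gamma_y^s$ changes by a factor of at most $Ce^{2dK}$. Excluding the samples with a special site other than $y$ therefore removes at most half of $\overline{\Gamma_y^s}$. The events that $y$ is the only special site are disjoint, so
$$D(K')\ge c\sum_y\overline{\Gamma_y^s}\;\;\overline{T_y^s\,\mathbf 1\{y\text{ special},\ \ln T_y\le K'/2\}}.$$

In case (i), $Q_0(K)$ and $Q_y(K)$ are independent. In cases (i) and (ii), the sum of $|y|^{-d}$ over $e^{3K}\le|y|\le T^{1/(2\alpha)}$ is at least $c\ln T$ whenever $\ln T\ge12\alpha K$. Finally, let $H$ be the event $12\alpha K\le\ln T\le K'/2$. Integration by parts in (2) gives
$$\overline{T^s\ln T\,\mathbf 1_H}\ge c(\ln K)^{1-b},\qquad \overline{T^s\,\mathbf 1_H}\ge cK^{-1}(\ln K)^{-b}.$$
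These estimates yield (13)–(15). ∎

### 5.2 A bound at the critical point

**Lemma 5.** *There is a $C_1$ such that, if $D(K_0)>C_1(\ln K_0)^{b-1}$ for some $K_0\ge K_*$, then the process survives with positive probability in almost every sample.*

*Proof.* Put $K_{i+1}=K_i^{3/2}$ and $x_i=c\,(3/2)^{1-b}(\ln K_i)^{1-b}D(K_i)$, with $c$ from (13). Then $x_{i+1}\ge x_i^2$. Choose $C_1$ so that $x_0\ge2$. Now $\ln D(K_i)$ grows at least like $2^i$, whereas $\ln K_{i+1}$ grows like $(3/2)^i$. By monotonicity, $D(K)$ eventually exceeds every power of $K$.

For a large integer $n$, set $K=n/10$. Call $y$ *good* if
$$Q_y(K)\le n^{-2}\quad\text{and}\quad T_y\ge n^2Q_y(K)\,e^{\alpha n}.$$
Since $T_y$ is independent of $Q_y(K)$, (2) gives
$${\rm Prob}(y\text{ good})\ge c\,e^{-dn}n^{-5}\,[D(K)-n^2]\ge ne^{-dn}.$$

A good site has $T_y\ge e^{\alpha n-K}$. In a cube of side $\lceil e^K\rceil$, the expected number of pairs of good sites is thus at most $Ce^{2dK-2dn+2sK}$. By inclusion–exclusion, the cube contains a good site with probability at least $\frac n2e^{d(K-n)}$.

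The shell $e^{n-1}<|y|\le e^n$ contains $ce^{d(n-K)}$ such cubes at mutual distances above $2e^K$, and these are independent. So the shell has no good site with probability at most $e^{-cn}$. By the Borel–Cantelli lemma, it almost surely contains a good site $y_n$ for all large $n$.

Apply (9) with $w=e^K$, noting that $w/T_{y_n}\le e^{-K}\le Q_{y_n}(K)$. The process started from $y_n$ fails to hit $y_{n+1}$ with probability at most $Cn^{-2}$. This is summable. Started from a sufficiently distant $y_n$, the process therefore visits infinitely many sites with positive probability, and on this event it survives. ∎

Lemma 5 shows that $\lambda_c<\infty$. Indeed, as $\lambda\to\infty$ at fixed $K$, we have $Q_0(K)\to e^{-K}$ in every sample with a non-removed site in $B_K\setminus\{0\}$. For large $K$, the criterion is then met.

Now assume (1) as well, so that $\lambda_c>0$, and take $\lambda_1=\lambda_c/2$. For $\lambda_1\le\lambda<\lambda_c$, Lemma 5 forces $D(K)\le C_1(\ln K)^{b-1}$ for every $K\ge K_*$. Since $D(K)$ concerns a finite domain and a finite time, it is continuous in $\lambda$. The bound therefore also holds at $\lambda_c$. By (14) and (15), at the critical point,
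$$\overline{(1+m)^s}\le C(\ln K)^{2(b-1)},\qquad \sum_{y\in B_K\setminus\{0\}}\overline{R_{0y}^{-s}}\le CK(\ln K)^{2b-1}.\tag{17}$$

## 6. Persistence at the critical point

Let $\lambda=\lambda_c$. Let $\mathcal A$ be the set of *ages* $t>0$ for which some path leaves the origin at time $-t$, does not return to it, and reaches time $0$. Then $P_0(t)=\mathbf P(\mathcal A\cap(0,t]=\emptyset)$. Our aim is to show that $\mathcal A$ is bounded.

Choose $a$ with $2(b-1)/s<a<1/3$, which is possible because $b<1+s/6$. Put
$$\delta=as-2(b-1)>0,\qquad\varepsilon=(1-s)/8,\qquad\gamma=\min\{1,(\alpha-d)/2\},$$
$$M=(\ln K)^a,\qquad k=K^{1-2\varepsilon},\qquad t_1=\exp(K^{1-\varepsilon}),\qquad t_2=\exp(\gamma K/2).$$

**Lemma 6.** *For large $K$,*
$$\overline{\mathbf P(\mathcal A\cap(t_1,t_2]\ne\emptyset)}\le C(\ln K)^{-\delta}.$$

The idea is that a small cloud can grow old only by occupying a site with a large $T_y$ that its surroundings keep occupied. The second bound in (17) makes this unlikely.

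*Proof.* The sample is fixed in steps 1–4.

*Step 1: restriction to $B_K$.* Consider the cloud in $B_K$ started at time $-t_2$. Sum $|x-y|^\gamma$ over all arrows $x\to y$ that leave it or the origin before time $0$, including arrows that point outside the ball. The mean of this sum is at most $Ct_2(1+m)$. Since $\gamma\le1$, a path leaving the ball makes the sum at least $e^{\gamma K}$. This has probability at most $(1+m)/M$.

From now on, paths are restricted to $B_K$, and $\xi$ denotes the ordinary contact process in $V=B_K\setminus\{0\}$. Let $\zeta_v(t)$ be the set reached at time $v$ by paths that leave the origin during $[v-t,v]$ and do not return. It is stationary in $v$ and distributed as $\eta^0_t$.

*Step 2: the number of particles.* Write $\zeta=\zeta_0(3t_2)$. We claim that, except on an event of probability at most $m/M$,
$$\int_0^w\mathbf E^\zeta|\xi_v|\,dv\le Mw\qquad\text{for all }w\le t_2.\tag{18}$$

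We use Hopf's maximal inequality [23]. It states that if $U$ is a positive linear contraction of both $L^1$ and $L^\infty$, and $f\ge0$, then $\mathbf P(\sup_nn^{-1}\sum_{i<n}U^if>M)\le\mathbf Ef/M$.

For a function $f$ of the graphical history before time $0$, let $U_vf$ be the conditional expectation, given this history, of $f$ shifted forward by $v$. These operators form a semigroup of such contractions. Take $f=|\zeta_0(4t_2)|$. Then $\mathbf Ef\le m$, and $\mathbf E^\zeta|\xi_v|\le U_vf$ for $v\le t_2$. Apply the inequality to $U_h$ and let $h\to0$ in the Riemann sums. This proves the claim. Letting $w\to0$ shows that (18) also implies $|\zeta|\le M$.

*Step 3: configurations that die easily.* Let $t$ range over the powers of $2$ in $[t_1/2,t_2]$, of which there are at most $K$. Put $u=t/K^{1+\varepsilon}$, and let $E_t$ be the event that some age lies in $(t,2t]$.

Call a site *deep* if $T_y\ge e^k$. Call a configuration *fragile* if it has at most $M$ sites and the process started from its deep sites is extinct at time $u$ with probability at least $16^{-M}$. Subsets of fragile configurations are fragile.

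From any initial state, the expected time that $\xi$ spends in non-empty fragile configurations is at most $2\cdot16^Mu$. To see this, make a trial whenever such a configuration is present and no trial is running.

- The first stage lasts one time unit. It succeeds if no arrow leaves the configuration and each of its non-deep sites receives a mark. This has probability at least $p=(e^{-\Lambda-k}/2)^M$.
- After a success, a second stage lasts a time $u$. It ends in extinction with conditional probability at least $16^{-M}$.

The expected number of second stages is at most $16^M$, and that of first stages is at most $16^M/p$. Since $Mk=o(K^{1-\varepsilon})$, we have $1/p\le u$, and the bound follows.

Now start $\xi$ from $\zeta_0(2t)$. For $v\in[0,t]$ we have $\xi_v\subseteq\zeta_v(3t)$, and the event $E_t$ shifted to time $v$ implies $\xi_v\ne\emptyset$. By stationarity,
$$t\,\mathbf P(E_t,\ \zeta_0(3t)\text{ fragile})\le2\cdot16^Mu.$$
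Summed over $t$, these events have probability at most $2\cdot16^MK^{-\varepsilon}\le K^{-\varepsilon/2}$.

*Step 4: the remaining configurations.* Suppose that (18) holds and $\zeta_0(3t)$ is not fragile. Its set $A$ of deep sites then satisfies $|A|\le M$ and $\mathbf P^A(\xi_u=\emptyset)<16^{-M}$.

By (18), $\mathbf E^A|\xi_v|\le2M$ for at least half of the times $v\in[0,u]$. At each such time some site $z$ has $\mathbf P^A(z\in\xi_v)>1/2$. Otherwise the Harris inequality would give $\mathbf P^A(\xi_v=\emptyset)\ge4^{-2M}$, a contradiction. By symmetry and the Cauchy–Schwarz inequality,
$$\sum_{y\in A}p_{2v}(y,y)\ge\sum_{y\in A}p_v(y,z)^2\ge\frac1{4M}.$$
Integrating over these times, we find a site $y\in A$ with $G_y(2u)\ge u/(4M^2)$.

For this site, (6) and (18) give $m_y(2u)\le16M^3$. Put $w=u/(8M^2)$. Since $G_y(2u)\le w+2u\rho_y(w)$, we also have $\rho_y(w)\ge1/(16M^2)$. Now (4) and (5) imply
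$$\int_0^wq_y(v)\,dv\le X\,T_y,\qquad X=16M^2\,16^{16M^3}.\tag{19}$$
Here $X=K^{o(1)}$, because $3a<1$. We derived (19) in $V$. Enlarging the domain to $B_K$ only decreases $q_y$, so (19) holds in $B_K$ too.

Thus $\zeta_0(3t)$ contains a deep site satisfying (19), which is a condition on the sample and on $t$ alone. For each deep $y$, consider the largest $t$ in our range for which (19) holds, if there is one. Write $\theta=\theta_{0y}$. As $q_y$ is non-increasing,
$$\min(1,w/\theta)\,R_{0y}\le1+\int_0^wq_y\le2XT_y .$$
By (3), $\mathbf P(y\in\zeta_0(3t))\le\min(1,3t/\theta)$. Also $3t/w=24M^2K^{1+\varepsilon}$. Since $\zeta_0(3t)$ increases with $t$, the cases treated in this step have total probability at most
$$\sum_{y\in V}\mathbf 1\{T_y\ge e^k\}\,\min\big(1,K^{1+2\varepsilon}T_y/R_{0y}\big).\tag{20}$$

*Step 5: the disorder average.* By (2), ${\rm Prob}(T\ge\max\{x,e^k\})\le Ck^{-2}x^{-s}$ for all $x>0$. As $s<1$, integration gives
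$$\overline{\mathbf 1\{T\ge e^k\}\min(1,\beta T)}\le Ck^{-2}\beta^s\qquad(\beta>0).$$
Recall that $R_{0y}$ is independent of $T_y$. By (17), the average of (20) is at most
$$CK^{-2+4\varepsilon}\,K^{s(1+2\varepsilon)}\,K(\ln K)^{2b-1}\le K^{s-1+7\varepsilon}=K^{-\varepsilon}.$$
The exceptional events of steps 1 and 2 contribute at most
$$2\,\overline{\min\{1,(1+m)/M\}}\le2M^{-s}\,\overline{(1+m)^s}\le C(\ln K)^{-\delta}.$$
Adding the contribution of step 3 proves the lemma. ∎

*Proof of Theorem 2.* Apply Lemma 6 along the sequence $K_{i+1}=K_i^{1+\varepsilon}$. For large $K_i$ we have $K_{i+1}^{1-\varepsilon}\le\gamma K_i/2$, so consecutive intervals $(t_1,t_2]$ overlap. The bounds $(\ln K_i)^{-\delta}$ form a convergent geometric series. Hence, for large $t$,
$$\overline{\mathbf P(\mathcal A\text{ contains an age above }t)}\le C(\ln\ln t)^{-\delta}.\tag{21}$$

In almost every sample, there is therefore a $t$ for which ages above $t$ are absent with positive probability. This event is independent of the arrows leaving the origin during $[-t,0]$. With probability $e^{-\Lambda t}$ there are no such arrows, and then $\mathcal A$ is empty. Thus $P_0(\infty)>0$ at $\lambda_c$, and by monotonicity below $\lambda_c$. By (7), the critical process dies out, and $P_0(\infty)=0$ for $\lambda>\lambda_c$.

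The left side of (21) increases with $\lambda$ and bounds $\overline{P_0(t)}-\overline{P_0(\infty)}$. So $\overline{P_0(t)}$ converges uniformly on $[0,\lambda_c]$. At finite $t$ it is continuous in $\lambda$, because a small change of $\lambda$ leaves the finite cloud unchanged with high probability. The limit is therefore continuous on $[0,\lambda_c]$. ∎

## 7. Discussion

We have shown that the persistence discontinuity found in [5] occurs in the actual stochastic process, for the disorder distributions satisfying (1) and (2). The proof needs neither a decimation approximation nor the value of $\lambda_c$. If long-lived sites reinforced each other more strongly than (17) allows, the process would already survive at a smaller $\lambda$. The reinforcement that remains is too weak to destroy persistence.

The theorem also holds for $d\ge4$ and for $\alpha<3d/2$, where mean-field behavior is expected for weak disorder [7]. There is no conflict with that expectation, since lifetimes satisfying (2) have infinite mean. In these regimes too, an arbitrarily small admixture of such sites produces a jump.

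Theorem 1 applies to general disorder and is nearly optimal. If (2) holds with $0<b<1$, then $D\ge1$ already meets the criterion of Lemma 5 at large $K$, so $\lambda_c=0$. Consequently, the logarithm in (1) cannot be divided by any positive power of $\ln\ln T$.

For rates bounded away from zero, our results give only an arbitrarily sharp drop. Take a distribution covered by Theorem 2, with critical point $\lambda_c$ and critical average persistence $p_*>0$. Replace $T$ by $\min(T,T_{\max})$. By monotonicity, the average limiting persistence is at least $p_*$ for all $\lambda\le\lambda_c$. At any fixed $\lambda>\lambda_c$ it tends to zero as $T_{\max}\to\infty$, because it is bounded by the finite-time persistence, which converges to that of the original model.

A true jump at fixed $T_{\max}$ remains unproved. There, the role of the long-lived sites is played by clusters, and the factors in section 6 that are exponential in the number of particles become too costly. We have also not established the $1/\ln t$ relaxation of [5], for which (21) is only a weak upper bound, or the square-root singularity of [6].
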